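\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof for singular solutions of LNT]{A short proof of the existence of singular radial solutions for the Lin-Ni-Takagi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Casteras and F\"oldes proved that in any ball of dimension $N\geq 3$, and for any sufficiently large integer $i$, the Lin-Ni-Takagi equation with a suitable supercritical exponent has a singular radial solution that crosses the constant equilibrium exactly $i$ times. We give a short, self-contained proof of their theorem. It rests on one energy identity, which shows that the singular solution lies above the explicit singular solution of the Lane-Emden equation, at every radius and for every supercritical exponent.

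\smallskip
\noindent\textbf{Keywords.} Lin-Ni-Takagi equation, singular solutions, supercritical exponent, oscillations, Pr\"ufer angle.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns radial solutions, unbounded at the origin, of the Neumann problem
\begin{equation}\label{LNT}
\left\{
\begin{aligned}
-\Delta u+u&=u^p &\qquad&\text{in } B_R\setminus\{0\},\\
u&>0 &&\text{in } B_R\setminus\{0\},\\
\partial_\nu u&=0 &&\text{on } \partial B_R.
\end{aligned}
\right.
\end{equation}
Here $B_R=\{x\in\R^N:|x|<R\}$, $N\geq 3$, and the exponent is supercritical, that is, $p>2^*-1=\frac{N+2}{N-2}$.

The equation describes steady states in models of chemotaxis and pattern formation, and its study in the subcritical range goes back to Lin, Ni, and Takagi \cite{LNT}. Bonheure, Grumiau, and Troestler \cite{BGT} found unbounded branches of regular radial solutions that bifurcate from $u\equiv1$ as $p$ varies. For a fixed supercritical $p$, Miyamoto \cite{M} showed that regular radial solutions converge to a singular one when their value at the origin tends to infinity. To describe this singular solution, set
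\[
\theta=\frac{2}{p-1},\qquad L_p=\theta(N-2-\theta),\qquad A_{p,N}=L_p^{\theta/2}.
\]

\begin{thm}[\cite{M}]\label{thm:M}
For $N\geq3$ and $p>2^*-1$, the problem
\begin{equation}\label{whole}
\left\{
\begin{aligned}
&u''+\frac{N-1}{r}u'+u^p-u=0,\quad u>0\qquad\text{in }(0,\infty),\\
&r^\theta u(r)\to A_{p,N}\qquad\text{as } r\to0^+
\end{aligned}
\right.
\end{equation}
has exactly one solution $U_p^*$. This solution has infinitely many critical points $0<R_p^1<R_p^2<\cdots$, and $R_p^i\to\infty$ as $i\to\infty$.
\end{thm}

Thus $U_p^*$ solves \eqref{LNT} precisely when $R$ is one of the numbers $R_p^i$. Casteras and F\"oldes \cite[Theorem 1.4]{CF} showed that the radius can be prescribed if the exponent is left free. Their theorem follows a similar one for the Keller-Segel equation, obtained with Bonheure \cite{BCF}. Our aim is to prove it by a much shorter argument.

\begin{thm}[\cite{CF}]\label{thm:main}
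Let $N\geq3$, $R>0$, and $\tilde p>2^*-1$, and denote by $i^*$ the least index with $R^{i^*}_{\tilde p}>R$. For every $i\geq i^*$ there is an exponent $p^i>\tilde p$ such that
\[
R^i_{p^i}=R.
\]
Moreover, $U=U^*_{p^i}$ is a singular radial solution of \eqref{LNT} with $p=p^i$, and
\[
\sharp\{r\in(0,R]:U(r)=1\}=i.
\]
\end{thm}

The main difficulty is to show that $U_p^*$ oscillates rapidly when $p$ is large. For this, one has to prevent $U_p^*$ from dropping far below $1$. In \cite{CF}, this is done by estimating the first two terms of the expansion of $U_p^*$ and the remainder on an interval $(0,\tilde c/\sqrt p\,]$. The estimates use a representation formula whose kernel depends on whether $N\leq10$ or $N>10$. A derivative bound at the endpoint and an energy argument then carry the information to larger radii.

We replace these steps by the inequality
\begin{equation}\label{lower}
U_p^*(r)\geq A_{p,N}\,r^{-\theta}=\Big(\frac{L_p}{r^2}\Big)^{\theta/2}\qquad\text{for all } r>0\text{ and all } p>2^*-1.
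\end{equation}
It was obtained in \cite[Remark 2.5]{CF} for large $p$ and $r\leq\tilde c/\sqrt p$. To prove it in general, we take the classical Lyapunov function of the Emden-Fowler equation (see for instance \cite[Section 2]{M}) and add a term that involves the minimum of $r^\theta U_p^*$. The resulting function is monotone, and its sign gives \eqref{lower} at once, together with an upper bound and a derivative bound. Since the right-hand side of \eqref{lower} tends to $1$ as $p\to\infty$, rapid oscillation follows.

The remaining ideas are known. As in \cite{BCF,CF}, we use the intermediate value theorem in the parameter, and we deduce continuity from compactness and uniqueness. We count oscillations with a Pr\"ufer angle around $u\equiv1$, as Boscaggin, Colasuonno, and Noris \cite{BCN} did for regular solutions of Neumann problems.

Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Apart from basic ODE theory, the proof uses only Theorem \ref{thm:M}, which defines the objects in the statement. For completeness, Section \ref{sec:M} contains a short proof of Theorem \ref{thm:M} as well.

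\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Put $a=N-2-2\theta$. The assumption $p>2^*-1$ is equivalent to $a>0$, and it implies $L_p>0$. The substitution $u=A_{p,N}r^{-\theta}v$ turns \eqref{whole} into
\begin{equation}\label{eqv}
r^2v''+(a+1)rv'+L_p(v^p-v)=r^2v,
\end{equation}
with $v>0$ on $(0,\infty)$ and $v(0^+)=1$. We write $v_p$ for the function that corresponds to $U_p^*$, and we set $v_p(0)=1$. The following lemma contains \eqref{lower} and is the key step.

\begin{lem}\label{lem:key}
For every $p>2^*-1$, the function $v=v_p$ satisfies
\begin{equation}\label{bounds}
1\leq v(r)\leq e^r\qquad\text{and}\qquad |v'(r)|\leq v(r)\qquad\text{for all } r>0.
\end{equation}
\end{lem}

\begin{proof}
Let $F(s)=\int_1^s(t^p-t)\,dt$, so that $F(1)=0$ and $F(s)>0$ for all other $s>0$. Fix $T>0$, let $m=\min_{[0,T]}v\in(0,1]$, and define
\[
E(r)=r^2\big((v')^2-v^2+m^2\big)+2L_pF(v).
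\]
By \eqref{eqv}, on $(0,T]$ we have
\begin{align*}
E'&=2r\big((v')^2-v^2+m^2\big)+2v'\big(r^2v''-r^2v+L_p(v^p-v)\big)\\
&=-2r\big(a(v')^2+v^2-m^2\big)\leq0.
\end{align*}
The mean value theorem gives points $r_n\in(1/n,2/n)$ with $|r_nv'(r_n)|\leq2|v(2/n)-v(1/n)|\to0$. Hence $E(r_n)\to0$, and so $E\leq0$ on $(0,T]$.

If $m<1$, then $v(r_*)=m$ for some $r_*\in(0,T]$, and $E(r_*)\geq2L_pF(m)>0$, which is impossible. Therefore $m=1$, that is, $v\geq1$ on $[0,T]$. The inequality $E\leq0$ also gives $|v'|\leq v$, and integrating from $0$ yields $v\leq e^r$. Since $T$ is arbitrary, \eqref{bounds} follows.
\end{proof}

Next, we introduce the angle. Since $U_p^*\not\equiv1$, uniqueness for the initial value problem shows that $U_p^*-1$ and $(U_p^*)'$ have no common zero. We can therefore write
\begin{equation}\label{polar}
U_p^*-1=\rho_p\cos\omega_p,\qquad -r^{N-1}(U_p^*)'=\rho_p\sin\omega_p,
\end{equation}
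with $C^1$ functions $\rho_p>0$ and $\omega_p$ on $(0,\infty)$. As $r\to0^+$, the first expression tends to $+\infty$. The second equals $A_{p,N}r^{N-2-\theta}(\theta v_p-rv_p')$ and tends to $0$ by \eqref{bounds}. So we may normalize the angle by $\omega_p(0^+)=0$. Differentiating \eqref{polar} and using \eqref{whole}, we find
\begin{equation}\label{angle}
\omega_p'=r^{N-1}q_p(U_p^*)\cos^2\omega_p+r^{1-N}\sin^2\omega_p,\qquad\text{where}\quad q_p(s)=\frac{s^p-s}{s-1},\quad q_p(1)=p-1.
\end{equation}
The function $q_p(s)$ is continuous in $(p,s)$. It is increasing in $s$ because $s^p-s$ is strictly convex, and it is positive for $s>0$ because $q_p(0)=0$. In particular, $\omega_p$ is strictly increasing, and \eqref{polar} gives
\begin{equation}\label{count}
\omega_p(R_p^i)=i\pi,\qquad\qquad U_p^*(r)=1\iff\omega_p(r)\in\big\{\tfrac{\pi}{2},\tfrac{3\pi}{2},\tfrac{5\pi}{2},\dots\big\}.
\end{equation}
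We now show that $\omega_p(R)$ is large for large $p$ and depends continuously on $p$.

\begin{prop}\label{prop:infty}
For every $R>0$, one has $\omega_p(R)\to\infty$ as $p\to\infty$.
\end{prop}

\begin{proof}
Suppose that $U_p^*\geq s>0$ on $[R/2,R]$. By \eqref{angle}, on this interval $\omega_p'\geq\alpha\cos^2\omega_p+\beta\sin^2\omega_p$, with $\alpha=(R/2)^{N-1}q_p(s)$ and $\beta=R^{1-N}$. The integral of $(\alpha\cos^2\varphi+\beta\sin^2\varphi)^{-1}$ over its period $[0,\pi]$ equals $\pi/\sqrt{\alpha\beta}$. Hence
\[
\frac R2\leq\int_0^{\omega_p(R)}\frac{d\varphi}{\alpha\cos^2\varphi+\beta\sin^2\varphi}\leq\frac{\omega_p(R)+\pi}{\sqrt{\alpha\beta}},
\]
that is,
\begin{equation}\label{rotation}
\omega_p(R)+\pi\geq2^{-\frac{N+1}{2}}R\sqrt{q_p(s)}.
\end{equation}
By \eqref{lower}, $U_p^*\geq\big(\theta(N-2-\theta)/R^2\big)^{\theta/2}$ on $(0,R]$, and this number tends to $1$ as $p\to\infty$, since $\theta\to0$. Thus, for each fixed $s\in(0,1)$, \eqref{rotation} holds for all large $p$. As $q_p(s)\to s/(1-s)$, we obtain
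\[
\liminf_{p\to\infty}\omega_p(R)+\pi\geq2^{-\frac{N+1}{2}}R\sqrt{\frac{s}{1-s}},
\]
and we let $s\to1^-$.
\end{proof}

\begin{prop}\label{prop:cont}
For every $R>0$, the function $p\mapsto\omega_p(R)$ is continuous on $(2^*-1,\infty)$.
\end{prop}

\begin{proof}
Let $p_n\to p>2^*-1$. It suffices to prove that $\omega_{p_n}(R)\to\omega_p(R)$ along a subsequence. By \eqref{bounds}, we may assume that $(v_{p_n}(1),v_{p_n}'(1))$ converges to a point of $[1,e]\times[-e,e]$. Let $v$ solve \eqref{eqv} with these limiting data at $r=1$, and let $J\subset(0,\infty)$ be the maximal interval on which it exists and is positive. Continuous dependence on data and parameters gives $v_{p_n}\to v$ in $C^1_{loc}(J)$, so $v$ satisfies \eqref{bounds} on $J$. These bounds force $J=(0,\infty)$ and $v(0^+)=1$. By the uniqueness in Theorem \ref{thm:M}, $v=v_p$. Consequently $U_{p_n}^*\to U_p^*$ in $C^1_{loc}((0,\infty))$, and
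\begin{equation}\label{conv}
(\cos\omega_{p_n},\sin\omega_{p_n})\to(\cos\omega_p,\sin\omega_p)\qquad\text{locally uniformly in }(0,\infty).
\end{equation}

Choose $r_0\in(0,R)$ with $r_0^2<L_p$. By \eqref{lower}, $U_p^*>1$ on $(0,r_0]$, and the same holds for $U_{p_n}^*$ when $n$ is large. Hence $\omega_p(r_0)$ and $\omega_{p_n}(r_0)$ lie in $(0,\pi/2)$, and \eqref{conv} yields $\omega_{p_n}(r_0)\to\omega_p(r_0)$. By \eqref{angle} and \eqref{conv}, we also have $\omega_{p_n}'\to\omega_p'$ uniformly on $[r_0,R]$. Integration over $[r_0,R]$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $i\geq i^*$, then $R<R_{\tilde p}^i$, and so $\omega_{\tilde p}(R)<i\pi$. By Propositions \ref{prop:infty} and \ref{prop:cont}, there is $p^i>\tilde p$ with $\omega_{p^i}(R)=i\pi$. In view of \eqref{count}, this means that $R_{p^i}^i=R$, so $U^*_{p^i}$ solves \eqref{LNT}. Finally, $\omega_{p^i}$ maps $(0,R]$ bijectively onto $(0,i\pi]$, which contains exactly $i$ odd multiples of $\pi/2$. Thus $U_{p^i}^*$ takes the value $1$ exactly $i$ times on $(0,R]$.
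\end{proof}

\begin{rmq}
The proof also shows that, for each fixed $i$, the radius $R_p^i$ is of exact order $p^{-1/2}$ as $p\to\infty$. Indeed, $pL_p\to2(N-2)$, and $R_p^i>\sqrt{L_p}$ because $U_p^*>1$ on $(0,\sqrt{L_p})$. For the upper bound, fix $\lambda>1$ and use \eqref{rotation} with $R=\lambda\sqrt{L_p}$ and $s=\lambda^{-\theta}$, as \eqref{lower} permits. Then
\[
R^2q_p(s)=\frac{L_p(\lambda^2-1)}{\lambda^\theta-1}\to(N-2)\frac{\lambda^2-1}{\ln\lambda}\qquad\text{as } p\to\infty.
\]
If $\lambda$ is large in terms of $N$ and $i$, it follows that $R_p^i<\lambda\sqrt{L_p}$ for all large $p$.
\end{rmq}

\section{Proof of Theorem \ref{thm:M}}\label{sec:M}

This section only serves to make the note independent of \cite{M}. Observe that Lemma \ref{lem:key}, the construction of the angle, and \eqref{rotation} apply to any solution of \eqref{whole}, since they use neither uniqueness nor oscillation. The uniqueness argument below is the standard one, based on the representation formula that also appears in \cite{CF}.

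\begin{proof}[Proof of Theorem \ref{thm:M}]
\emph{Existence.} For $\varepsilon\in(0,1)$, let $v^\varepsilon$ solve \eqref{eqv} with $v^\varepsilon(\varepsilon)=1$ and $(v^\varepsilon)'(\varepsilon)=0$, on the maximal interval $[\varepsilon,b)$ where it exists and is positive. For $T<b$, we repeat the proof of Lemma \ref{lem:key} on $[\varepsilon,T]$, starting now from $E(\varepsilon)=\varepsilon^2(m^2-1)\leq0$. This gives \eqref{bounds} on $[\varepsilon,b)$, and hence $b=\infty$. Along some sequence $\varepsilon\to0$, the data of $v^\varepsilon$ at $r=1$ converge. As in the proof of Proposition \ref{prop:cont}, the solution $v$ with the limiting data satisfies \eqref{bounds} on all of $(0,\infty)$. Then $A_{p,N}r^{-\theta}v$ solves \eqref{whole}.

\smallskip
\emph{Uniqueness.} Let $v$ and $\bar v$ be positive solutions of \eqref{eqv} that tend to $1$ at the origin. The function $z(t)=(v-\bar v)(e^t)$ is bounded as $t\to-\infty$ and solves
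\[
z''+az'+(p-1)L_pz=hz,\qquad h(t)=e^{2t}+pL_p\int_0^1\Big(1-\big(\bar v(e^t)+\sigma z(t)\big)^{p-1}\Big)\,d\sigma,
\]
where $h(t)\to0$ as $t\to-\infty$. Since $a>0$ and $(p-1)L_p>0$, both characteristic roots of the left-hand side have negative real part. Thus no nonzero solution of the homogeneous equation is bounded as $t\to-\infty$, and its solution $G$ with $G(0)=0$, $G'(0)=1$ decays exponentially as $t\to+\infty$. It follows that
\[
z(t)=\int_{-\infty}^tG(t-\tau)h(\tau)z(\tau)\,d\tau.
\]
Choose $t_0$ such that $\|G\|_{L^1(0,\infty)}|h|\leq\frac12$ on $(-\infty,t_0]$. Then $\sup_{t\leq t_0}|z|\leq\frac12\sup_{t\leq t_0}|z|$. So $z$ vanishes for $t\leq t_0$, and hence identically.

\smallskip
\emph{Oscillation.} Since $\omega_p$ is continuous and strictly increasing, it is enough to show that it is unbounded. Suppose that it is bounded. Then $U_p^*$ has finitely many critical points, so it is eventually monotone, and \eqref{rotation} with $R\to\infty$ shows that $\inf U_p^*=0$. Thus $U_p^*(r)\to0$ as $r\to\infty$, and $\Delta U_p^*\geq\frac14U_p^*$ on some interval $[r_1,\infty)$. On the other hand, $\Delta e^{-r/2}\leq\frac14e^{-r/2}$. The maximum principle gives $U_p^*(r)\leq U_p^*(r_1)e^{-(r-r_1)/2}$ for $r\geq r_1$, which contradicts \eqref{lower}.
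\end{proof}

\end{document}
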